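\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}

\title[Local Cohomology for Varieties of Complexes]{Local Cohomology for Varieties of Complexes and Gentle Algebras}
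\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the depth of the coordinate ring of the variety of all complexes with a given dimension vector, for complexes of any length. In positive characteristic we find every composition factor of every local cohomology module supported on this variety. The factors are indexed by the rank sequences that satisfy a congruence condition modulo three, and each occurs once. It follows that the variety is Cohen--Macaulay exactly when it satisfies Serre's condition $(S_2)$. For $n$ square matrices of size $b$, the cohomological dimension is $\lfloor 2n/3\rfloor b^2$ in every characteristic. The general results also hold for the representation spaces of acyclic gentle algebras.
\end{abstract}
\maketitle

\section{Introduction}

Varieties of complexes were introduced by Buchsbaum and Eisenbud \cite{BE}. Their irreducible components are normal and Cohen--Macaulay, by Kempf \cite{Ke} in characteristic zero, and by De Concini and Strickland \cite{DCS} and Musili and Seshadri \cite{MS} in general. The union of the components is less well behaved. The components have different dimensions, and they often meet in high codimension.

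The local cohomology supported on this union has been studied for complexes with two maps, where the union is the nullcone for an action of a general linear group. Hochster, Jeffries, Pandey and Singh \cite{HJPS} proved a vanishing theorem in positive characteristic. Jeffries, Pandey, Singh and Walther \cite{JPSW} found the arithmetic rank, and the cohomological dimension in characteristic zero; see also \cite{BMS}. When all the spaces are one-dimensional, the defining ideal is the edge ideal of a path, whose projective dimension was computed by Jacques \cite{J}. As far as we know, neither the depth nor the cohomological dimension has been determined for longer complexes of matrices. We treat complexes of any length and any dimension vector.

Throughout, $k$ is an algebraically closed field. Given $\beta=(\beta_0,\dotsc,\beta_n)\in\N^{n+1}$, let $A_i$ be a generic matrix of size $\beta_i\times\beta_{i-1}$, for $1\le i\le n$. Let $S$ be the polynomial ring in the entries, and put $N=\dim S$. Let $I$ be generated by the entries of the products $A_{i+1}A_i$, and put $R=S/I$.

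A \emph{rank sequence} is a vector $r\in\N^n$ such that, with $r_0=r_{n+1}=0$, all the numbers
\[
h_i=h_i(r)=\beta_i-r_i-r_{i+1}\qquad(0\le i\le n)
\]
are non-negative. The complexes with $\rk A_i\le r_i$ for all $i$ are defined by a prime ideal $I_r$, and $R_r=S/I_r$ has dimension
\begin{equation}\label{eq:D}
D(r)=\sum_{i=1}^n r_i(\beta_{i-1}+h_i).
\end{equation}
We call an index $i\in\{1,\dotsc,n\}$ \emph{open} if $h_{i-1}$ and $h_i$ are positive. Two open indices $i$ and $i+1$ are \emph{linked} if $h_i=1$. A \emph{block} is a maximal run of consecutive open indices in which neighbors are linked. The sequence $r$ is \emph{essential} if none of its blocks has length congruent to $1$ modulo $3$. In that case we put
\[
\kappa(r)=\sum_{\text{blocks }B}\Big\lceil\frac{|B|}{3}\Big\rceil,\qquad j(r)=N-D(r)-\kappa(r).
\]

\begin{theorem}\label{thm:main}
Let $\beta$ be any dimension vector.
\begin{itemize}
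\item[a.] The module $\Ext^j_S(R,S)$ has a filtration whose quotients are the canonical modules of the rings $R_r$, one for each essential $r$ with $j(r)=j$. In particular,
\[
\depth R=\min\{D(r)+\kappa(r)\mid r\text{ essential}\}.
\]
\item[b.] If $k$ has positive characteristic, the composition factors of the $\mathcal D$-module $H^j_I(S)$ are the modules $H^{N-D(r)}_{I_r}(S)$, one for each essential $r$ with $j(r)=j$. In particular, the cohomological dimension of $I$ is the largest of the numbers $j(r)$.
\end{itemize}
\end{theorem}

The representation space of an acyclic gentle algebra is a product of varieties of complexes, as observed by Carroll and Weyman \cite{CW}. Such a product is itself a variety of complexes, so Theorem \ref{thm:main} applies to it. The same is true of the first of the following two results.

\begin{theorem}\label{thm:CM}
The ring $R$ is Cohen--Macaulay if and only if it satisfies $(S_2)$.
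\end{theorem}

\begin{theorem}\label{thm:square}
Suppose that $\beta_0=\dotsb=\beta_n=b\ge1$. In every characteristic, $R$ has depth $\lceil n/3\rceil b^2$ and $I$ has cohomological dimension $\lfloor 2n/3\rfloor b^2$.
\end{theorem}

Two questions are not settled here. In characteristic zero we do not determine the modules $H^j_I(S)$, and we obtain the cohomological dimension only for square matrices. We also do not determine the arithmetic rank of $I$.

The local cohomology of a union of Cohen--Macaulay varieties can be expressed through the topology of its intersection poset. This principle is due to \`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela \cite{AGZ} and to Brun, Bruns and R\"omer \cite{BBR}; see also \cite{ABZ}. We use it in the form of a cubical resolution of $R$, whose local pieces can be computed completely.

Section \ref{sec:prelim} fixes notation and explains the reduction for gentle algebras. Section \ref{sec:variety} describes the orbits, their neighborhoods, and the standard basis. In section \ref{sec:resolution} this basis is used to resolve $R$ by the rings $R_r$, and section \ref{sec:comb} computes the combinatorial complexes that arise. The three theorems are proved in sections \ref{sec:lc}, \ref{sec:CM} and \ref{sec:square}.

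\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dotsc,n\}$. The standard basis vectors of $\N^n$ are denoted by $e_i$, and $e_\sigma=\sum_{i\in\sigma}e_i$ for $\sigma\subset[n]$. Vectors are compared coordinatewise. The set $\RR$ of rank sequences is finite, and it is closed under decreasing a coordinate. An index $i$ is open at $r$ precisely when $r+e_i\in\RR$. In that case \eqref{eq:D} gives
\begin{equation}\label{eq:increment}
D(r+e_i)-D(r)=h_{i-1}(r)+h_i(r)-1\ge1 .
\end{equation}
Thus $D$ is strictly increasing on $\RR$.

\begin{definition}
The \emph{profile} of a block $\{i+1,\dotsc,i+m\}$ is the sequence $(h_i,\dotsc,h_{i+m})$. It has the form $(x,1,\dotsc,1,y)$ with $x,y\ge1$.
\end{definition}

A maximal rank sequence has no blocks. It is therefore essential, with $\kappa=0$.

\begin{example}\label{ex:running}
Let $\beta=(1,2,2,1)$, so that $N=8$. There are nine rank sequences, and three of them are essential:
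\[
\begin{array}{c|c|c|c|c}
r & h & D(r) & \kappa(r) & j(r)\\ \hline
(1,1,1) & (0,0,0,0) & 5 & 0 & 3\\
(0,2,0) & (1,0,0,1) & 4 & 0 & 4\\
(0,1,0) & (1,1,1,1) & 3 & 1 & 4
\end{array}
\]
The last one has a single block, of length three. Each of the other six sequences has a block of length one.
\end{example}

\subsection{Representation Spaces}
Let $\Lambda=kQ/J$ be a gentle algebra in the sense of \cite{AS}, where $Q$ has no oriented cycles. By \cite[Section 2]{CW}, the arrows of $Q$ can be partitioned into directed paths, called colors, so that $J$ is generated by the paths of length two that lie in a single color.

Fix a dimension vector $\alpha$ for $Q$. Let $\beta^1,\dotsc,\beta^t$ be the sequences obtained by reading $\alpha$ along the colors, and put
\[
\beta=(\beta^1,0,\beta^2,0,\dotsc,0,\beta^t).
\]
The matrices next to an inserted zero have no entries. Hence $S$ is the coordinate ring of $\Rep_{kQ}(\alpha)$, and $I$ is the defining ideal of $\Rep_\Lambda(\alpha)$. Everything proved below for general $\beta$ thus holds for $\Rep_\Lambda(\alpha)$. Its rank sequences assign a rank to each arrow of $Q$, and their blocks are subpaths of the colors.

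\subsection{Local Cohomology}
For an ideal $J\subset S$, its \emph{cohomological dimension} $\cd(J)$ is the largest $j$ with $H^j_J(S)\ne0$. We use the following standard facts.
\begin{itemize}
\item[i.] $\cd(J)$ is at most the number of generators of $J$, and at least the height of any minimal prime of $J$.
\item[ii.] $H^j_J(M)=0$ for every module $M$ when $j>\cd(J)$. By the spectral sequence for a composition of functors, $\cd(J+J')\le\cd(J)+\cd(J')$.
\item[iii.] $\cd(J)$ is unchanged by adjoining variables or extending the field.
\end{itemize}

In characteristic $p$, let $F$ be the Frobenius functor on $S$-modules. It is exact, it commutes with $\Ext_S(-,S)$ on finitely generated modules, and $F(S/J)=S/J^{[p]}$. The natural surjections $F^{e+1}(S/J)\to F^e(S/J)$ give
\begin{equation}\label{eq:limit}
H^j_J(S)=\varinjlim_e\Ext^j_S(F^e(S/J),S).
\end{equation}
This makes $H^j_J(S)$ an $F$-module, and hence a module over the ring $\mathcal D$ of differential operators. Morphisms of $F$-modules are $\mathcal D$-linear. We refer to \cite{Ly} for these facts.

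\section{The Variety of Complexes}\label{sec:variety}

Let $V_i=k^{\beta_i}$, and let $\Com(\beta)$ be the variety of complexes $V_0\to\dotsb\to V_n$. The orbits of $\GL(\beta)=\prod_i\GL(V_i)$ on it are the sets
\[
O_r=\{A\in\Com(\beta)\mid\rk A_i=r_i\text{ for all }i\},\qquad r\in\RR.
\]
Let $I_r$ be generated by $I$ and the minors of size $r_i+1$ of the matrices $A_i$.

\begin{theorem}[\cite{DCS}]\label{thm:DCS}
For $r\in\RR$, the ring $R_r=S/I_r$ is a normal Cohen--Macaulay domain, and it is the coordinate ring of $\overline{O_r}$.

Moreover, $R$ has a $k$-basis $\BB$ consisting of products of minors of the $A_i$, namely the standard multitableaux, with the following property. For $f\in\BB$, let $s(f)_i$ be the largest size of a minor of $A_i$ that occurs in $f$, or $0$ if there is none. Then $s(f)\in\RR$, and the images of the elements with $s(f)\le r$ form a basis of $R_r$.
\end{theorem}

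The remaining elements of $\BB$ vanish in $R_r$, since each contains a minor that is too large. We next describe $\Com(\beta)$ near an orbit.

\begin{lemma}\label{lem:slice}
Every point of $O_r$ has an open neighborhood in $\Com(\beta)$ isomorphic to $U\times\Com(h(r))$, where $U$ is smooth of dimension $D(r)$ and $O_r$ corresponds to $U\times\{0\}$. In particular, $\dim R_r=D(r)$.
\end{lemma}

\begin{proof}
Consider the open set on which a given entry $a$ of $A_i$ is non-zero. After permuting the bases, we may write
\[
A_i=\begin{pmatrix}a&p\\q&E\end{pmatrix},\qquad
g=\begin{pmatrix}1&a^{-1}p\\0&1\end{pmatrix},\qquad
g'=\begin{pmatrix}1&0\\-a^{-1}q&1\end{pmatrix}.
\]
Act by $g$ on $V_{i-1}$ and by $g'$ on $V_i$. Then $A_i$ becomes block diagonal, with blocks $a$ and $E-a^{-1}qp$. The relations force the first row of the new $A_{i-1}$ and the first column of the new $A_{i+1}$ to vanish.

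Deleting the first basis vectors of $V_{i-1}$ and $V_i$ leaves a complex with dimension vector $h(e_i)$. This complex and the triple $(a,p,q)$ can be chosen freely, and they determine the original complex. So the open set is isomorphic to
\[
k^*\times k^{\beta_{i-1}+\beta_i-2}\times\Com(h(e_i)),
\]
and the rank sequence drops by $e_i$.

Repeat this step until the given point has become the zero complex. By \eqref{eq:increment}, the dimensions of the smooth factors add up to $D(r)$.
\end{proof}

We write $\omega_r=\Ext_S^{N-D(r)}(R_r,S)$ for the canonical module of $R_r$. By Theorem \ref{thm:DCS}, this is the only non-zero module $\Ext^j_S(R_r,S)$, and it is a torsion-free $R_r$-module.

\begin{proposition}\label{prop:simple}
In positive characteristic, $L_r=H^{N-D(r)}_{I_r}(S)$ is a simple $\mathcal D$-module.
\end{proposition}

\begin{proof}
The variety $\overline{O_r}$ is isomorphic to an open subset of a Schubert variety \cite{MS,LM}. Schubert varieties are globally $F$-regular \cite{LRT}, so the local rings of $R_r$ are $F$-rational.

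Blickle \cite{Bl} proved that if $T$ is an $F$-finite regular local ring and $T/P$ is an $F$-rational domain of codimension $c$, then $H^c_P(T)$ is a simple $\mathcal D_T$-module. Thus $L_r$ is simple after localization at any closed point of $\overline{O_r}$.

By \eqref{eq:limit}, the only associated prime of $L_r$ is $I_r$. A non-zero $\mathcal D$-submodule therefore stays non-zero at each of these points, and so it equals $L_r$.
\end{proof}

\section{A Resolution of the Coordinate Ring}\label{sec:resolution}

For $r\in\RR$, consider the simplicial complex
\[
\Delta_r=\{\sigma\subset[n]\mid r+e_\sigma\in\RR\}.
\]
To each $\sigma\in\Delta_r$ we attach the cube $[r,\sigma]=r+[0,1]^\sigma$ in $\mathbb R^n$. These cubes form a cubical complex with vertex set $\RR$. For $i\notin\sigma$, put $\varepsilon(i,\sigma)=(-1)^{\#\{l\in\sigma\,\mid\, l<i\}}$.

\begin{definition}
Let $K$ be the complex of $S$-modules with terms
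\[
K^t=\bigoplus_{r\in\RR}\ \bigoplus_{\sigma\in\Delta_r,\ |\sigma|=t}R_r\,[r,\sigma]
\]
and differential
\begin{equation}\label{eq:diff}
\partial\big(f\,[r,\sigma]\big)=\sum_{i\notin\sigma}\varepsilon(i,\sigma)\Big(\bar f\,[r-e_i,\sigma\cup i]-f\,[r,\sigma\cup i]\Big).
\end{equation}
Here $\bar f$ is the image of $f$ in $R_{r-e_i}$. A term is omitted if its cube does not belong to the cubical complex.
\end{definition}

Formula \eqref{eq:diff} is the cellular coboundary, combined with the projections between the rings $R_r$. These projections commute, so $\partial^2=0$.

\begin{proposition}\label{prop:resolution}
The projections $R\to R_r$ give an exact sequence
\[
0\to R\to K^0\to K^1\to\dotsb\to K^n\to0 .
\]
\end{proposition}

\begin{proof}
Let $f\in\BB$ and $s=s(f)$. By Theorem \ref{thm:DCS}, the image of $f$ in $R_r$ is a basis element if $r\ge s$, and is zero otherwise. Hence the elements $f\,[r,\sigma]$ with $r\ge s$ span a subcomplex $K_f$ of vector spaces, and $K=\bigoplus_{f\in\BB}K_f$.

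The complex $K_f$ is the cellular cochain complex of the union $\Gamma_s$ of the cubes $[r,\sigma]$ with $r\ge s$. Since $\RR$ is closed under decreasing a coordinate,
\[
\Gamma_s=\bigcup_{r\in\RR,\ r\ge s}\ \prod_{i=1}^n[s_i,r_i].
\]
This set is star-shaped about $s$, and so it is contractible. The cohomology of $K_f$ is therefore spanned by the constant cochain $\sum_{r\ge s}f\,[r,\emptyset]$, which is the image of $f\in R$.
\end{proof}

\section{Combinatorics: The Complexes $C(r)$}\label{sec:comb}

Let $C(r)$ be the augmented cochain complex of $\Delta_r$ over $k$, graded so that a face $\sigma$ has degree $|\sigma|$. Its differential is
\[
\sigma\mapsto\sum_{i\notin\sigma,\ \sigma\cup i\in\Delta_r}\varepsilon(i,\sigma)\,(\sigma\cup i).
\]

A set $\sigma$ lies in $\Delta_r$ if and only if $|\sigma\cap\{i,i+1\}|\le h_i$ for $0\le i\le n$. Equivalently, $\sigma$ consists of open indices, no two of which are linked. Thus $\Delta_r$ is the independence complex of a disjoint union of paths, one for each block. The topology of such complexes was found by Kozlov \cite{Ko}. We include the short argument.

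\begin{proposition}\label{prop:links}
If $r$ is essential, the cohomology of $C(r)$ is one-dimensional and lies in degree $\kappa(r)$. Otherwise $C(r)$ is acyclic.
\end{proposition}

\begin{proof}
Let $P_m$ be the corresponding complex for a single block $\{1,\dotsc,m\}$, and put $P_0=P_{-1}=k$ in degree zero. Then $C(r)$ is the tensor product of the complexes $P_{|B|}$ over the blocks $B$. The complex $P_1$ is acyclic.

For $m\ge2$, the faces containing $2$ span a subcomplex of $P_m$. They contain neither $1$ nor $3$, so this subcomplex is $P_{m-3}$ shifted up by one degree. The quotient is $P_1\otimes P_{m-2}$, which is acyclic. Hence
\[
H^t(P_m)\cong H^{t-1}(P_{m-3}).
\]
It follows that $P_m$ is acyclic for $m\equiv1\pmod3$. For the other values of $m$, its cohomology is one-dimensional and lies in degree $\lceil m/3\rceil$. The K\"unneth formula finishes the proof.
\end{proof}

\section{Local Cohomology}\label{sec:lc}

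Let $K_{\le d}$ be the sum of the terms $R_r[r,\sigma]$ of $K$ with $D(r)\le d$. By \eqref{eq:increment} and \eqref{eq:diff}, it is a subcomplex. Up to the sign of the differential,
\begin{equation}\label{eq:graded}
G_d:=K_{\le d}/K_{\le d-1}=\bigoplus_{D(r)=d}R_r\otimes_kC(r).
\end{equation}
Let $\mathcal E(j,d)$ be the set of essential $r$ with $j(r)=j$ and $D(r)=d$. In what follows, $\Ext$ of a complex means hyper-$\Ext$.

\begin{proposition}\label{prop:ses}
For all $j$ and $d$ there is an exact sequence
\[
0\to\bigoplus_{r\in\mathcal E(j,d)}\omega_r\to\Ext^j_S(K_{\le d},S)\to\Ext^j_S(K_{\le d-1},S)\to0 .
\]
\end{proposition}

\begin{proof}
A complex of vector spaces is homotopy equivalent to its cohomology. By Proposition \ref{prop:links}, the summand of \eqref{eq:graded} indexed by $r$ is therefore contractible unless $r$ is essential. If $r$ is essential, the summand is homotopy equivalent to $R_r$ placed in degree $\kappa(r)$. It then contributes $\Ext^{j+\kappa(r)}_S(R_r,S)$ to $\Ext^j_S(G_d,S)$. This module is $\omega_r$ if $j=j(r)$, and is zero otherwise. Thus
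\[
\Ext^j_S(G_d,S)=\bigoplus_{r\in\mathcal E(j,d)}\omega_r .
\]

It remains to show that the connecting maps
\[
\Ext^j_S(K_{\le d-1},S)\to\Ext^{j+1}_S(G_d,S)
\]
vanish. The source is supported in dimension less than $d$, since every term of $K_{\le d-1}$ is. The target is a sum of torsion-free modules over domains of dimension $d$. It has no non-zero submodule of smaller dimension, so the map is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d<0$ we have $K_{\le d}=0$, and for large $d$ we have $K_{\le d}=K$. By Proposition \ref{prop:resolution}, $\Ext^j_S(K,S)=\Ext^j_S(R,S)$. The sequences of Proposition \ref{prop:ses} therefore give the filtration in (a).

The projective dimension of $R$ is the largest $j$ with $\Ext_S^j(R,S)\ne0$, which is the largest of the numbers $j(r)$. The formula for the depth follows from the Auslander--Buchsbaum formula.

Now let $k$ have characteristic $p$. The complex $F^eK$ is given by \eqref{eq:diff}, with each $R_r$ replaced by $S/I_r^{[p^e]}$. Since $F$ is exact, this complex resolves $S/I^{[p^e]}$. The natural surjections define morphisms $F^{e+1}K\to F^eK$ that respect the filtrations. On the quotients \eqref{eq:graded} they act on the first tensor factor only.

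Applying $F^e$ to the sequence of Proposition \ref{prop:ses} gives the corresponding exact sequence for $F^eK$. These sequences form a direct system. Put
\[
M^j_d=\varinjlim_e\Ext^j_S(F^eK_{\le d},S).
\]
By \eqref{eq:limit}, the direct limit is an exact sequence of $F$-modules
\[
0\to\bigoplus_{r\in\mathcal E(j,d)}L_r\to M^j_d\to M^j_{d-1}\to0 .
\]
We have $M^j_d=0$ for $d<0$ and $M^j_d=H^j_I(S)$ for large $d$. The modules $L_r$ are simple by Proposition \ref{prop:simple}, and this proves (b).
\end{proof}

\begin{example}
For $\beta=(1,2,2,1)$, as in Example \ref{ex:running}, the ring $R$ has dimension $5$ and depth $4$. In positive characteristic, the non-zero local cohomology modules are $H^3_I(S)=L_{(1,1,1)}$ and an extension
\[
0\to L_{(0,2,0)}\to H^4_I(S)\to L_{(0,1,0)}\to0 .
\]
\end{example}

For two maps, the theorem turns the vanishing results of \cite{HJPS,JPSW} into an exact value.

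\begin{corollary}
Let $\beta=(a,b,c)$ with $1\le b\le a\le c$. Then
\[
\depth R=(b-1)(a+1)+1,
\]
and $\cd(I)=bc+a-b$ in positive characteristic.
\end{corollary}

\begin{proof}
If $h_1\ge1$, then both indices are open, and they are linked only when $h_1=1$. So the essential sequences are those with $r_1+r_2=b$, where $\kappa=0$, and those with $r_1+r_2=b-1$, where $\kappa=1$.

On each of these two segments $D$ is concave, so its minimum is attained at an endpoint. The values of $D+\kappa$ at the endpoints are
\[
ab,\qquad bc,\qquad (b-1)(a+1)+1,\qquad (b-1)(c+1)+1 .
\]
The third is the smallest. Subtracting it from $N=ab+bc$ gives the cohomological dimension.
\end{proof}

In characteristic zero the cohomological dimension of the same ideal is $b(a+c-b)$, by \cite{JPSW}. The two values differ by $(b-1)(a-b)$. Thus the hypothesis on the characteristic cannot be removed from Theorem \ref{thm:main}(b).

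\section{The Cohen--Macaulay Property}\label{sec:CM}

We prove a more precise form of Theorem \ref{thm:CM}.

\begin{theorem}
The following are equivalent.
\begin{itemize}
\item[a.] $R$ is Cohen--Macaulay.
\item[b.] $R$ satisfies $(S_2)$.
\item[c.] There is no rank sequence that has exactly one block, where the profile of this block is $(x,1,1,y)$, or is $(x,1,y)$ with $x+y\ge3$.
\item[d.] Every block of every essential rank sequence has profile $(1,1,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b).

\emph{(b) implies (c).} Suppose that $r$ is a sequence of the kind excluded in (c). It is essential, with $\kappa(r)=1$. Put $P=I_r$. By Theorem \ref{thm:main}(a), the module $\Ext_S^{N-D(r)-1}(R,S)$ is non-zero at $P$. Since $P$ has height $N-D(r)$, we get $\depth R_P\le1$.

On the other hand, \eqref{eq:increment} gives a sequence $r'\ge r$ with $D(r')\ge D(r)+2$. For the profile $(x,1,1,y)$, raise $r$ at the first and third indices of the block. For the profile $(x,1,y)$, raise it at the index next to the larger of $x$ and $y$. Hence $\dim R_P\ge2$, and $(S_2)$ fails.

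\emph{(c) implies (d).} Suppose that $r$ is essential and has a block $B$ whose profile is not $(1,1,1)$. If $|B|\le3$, put $B'=B$. Otherwise $|B|\ge5$, and we let $B'$ consist of the first three indices of $B$. Write $B'=\{i+1,\dotsc,i+m\}$. We shall raise $r$, without changing $h_i,\dotsc,h_{i+m}$, until $B'$ is the only block.

If $i$ is open, it is the last index of another block. That block has length at least two, so $i-1$ is open and $h_{i-1}=1$. Raise $r_{i-1}$ by one; then $i$ is no longer open.

If $i+m+1$ is open, it is either the fourth index of $B$ or the first index of another block. In both cases it is linked to $i+m+2$. Raise $r_{i+m+2}$ by one; then $i+m+1$ is no longer open.

These two steps affect disjoint sets of the numbers $h_l$, and neither affects $h_i,\dotsc,h_{i+m}$. Now continue to raise $r$ at open indices outside $B'$ for as long as possible. The indices $i$ and $i+m+1$ never become open again, so the profile of $B'$ does not change. The resulting sequence contradicts (c).

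\emph{(d) implies (a).} Let $r$ be essential. By (d) and \eqref{eq:increment}, the maximal rank sequences above $r$ are obtained by raising $r$ at one index of each block, and each step raises $D$ by one. Therefore
\begin{equation}\label{eq:max}
D(r')=D(r)+\kappa(r)\quad\text{for every maximal }r'\ge r .
\end{equation}
It suffices to show that $D$ is constant on the maximal rank sequences. For then $j(r)$ is the same for all essential $r$, and $R$ is Cohen--Macaulay by Theorem \ref{thm:main}(a).

Suppose that $D$ is not constant on them. Color a maximal sequence red if $D$ takes its largest value there, and blue otherwise. The zero sequence lies below maximal sequences of both colors. Choose $r$ maximal with this property.

For each index $i$ that is open at $r$, the maximal sequences above $r+e_i$ have a single color, which we assign to $i$. Both colors occur. If $\{i,l\}\in\Delta_r$, then $i$ and $l$ have the same color, because some maximal sequence lies above $r+e_i+e_l$.

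Hence $\Delta_r$ is disconnected, and $H^1(C(r))\ne0$. By Proposition \ref{prop:links}, the sequence $r$ is essential. This contradicts \eqref{eq:max}, since $r$ lies below maximal sequences of both colors.
\end{proof}

\section{Complexes of Square Matrices}\label{sec:square}

In this section $\beta_i=b\ge1$ for all $i$, so $N=nb^2$. For a rank sequence $r$, put $t_i=r_i(b+h_i)$ for $i\in[n]$, and $t_0=t_{n+1}=0$. Then $D(r)=\sum_it_i$.

\begin{proposition}\label{prop:depthsquare}
We have $D(r)+\kappa(r)\ge\lceil n/3\rceil b^2$ for every essential $r$. Equality holds for some maximal $r$.
\end{proposition}

\begin{proof}
Let $J$ be the set of indices $i\in[n]$ with $i\equiv1\pmod3$. It has $\lceil n/3\rceil$ elements. For each $i\in J$ we choose $v\in\{i-1,i\}$ as follows.

If $i$ is not open, choose $v$ with $h_v=0$. Then
\[
t_v+t_{v+1}\ge b(r_v+r_{v+1})=b^2 .
\]
If $i$ is open, its block has length at least two. Choose $v$ so that $v$ and $v+1$ are linked. Then $h_v=1$ and $h_{v+1}\ge1$, so
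\[
t_v+t_{v+1}\ge(b+1)(r_v+r_{v+1})=b^2-1 .
\]

The pairs $\{v,v+1\}$ chosen for different $i$ are disjoint. A block of length $m$ contains at most $\lceil m/3\rceil$ elements of $J$, so at most $\kappa(r)$ elements of $J$ are open. Adding the inequalities proves the bound.

For equality, put $r_i=b$ when $i\equiv2\pmod3$, and also when $i=n$ and $n\equiv1\pmod 3$. Put $r_i=0$ otherwise. This sequence is maximal, and $D(r)=\lceil n/3\rceil b^2$.
\end{proof}

In characteristic zero we need a separate upper bound for the cohomological dimension. The essential case is that of four maps.

\begin{proposition}\label{prop:four}
If $n=4$ and $k$ has characteristic zero, then $\cd(I)\le2b^2$.
\end{proposition}

\begin{proof}
The ideal $I$ is defined over $\mathbb Q$, so we may take $k=\CC$. Put $X=\Com(\beta)$.

\emph{Reduction to cohomology with compact support.} By the Riemann--Hilbert correspondence, $H^j_I(S)\ne0$ if and only if the constant sheaf $\CC_X$ has non-zero perverse cohomology in degree $N-j$; see \cite{RSW}. Since $N=4b^2$, we must show that $\CC_X\in{}^pD^{\ge2b^2}$.

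Let $\iota_r$ be the inclusion of the orbit $O_r$. By the definition of the perverse $t$-structure \cite{BBD}, we must show that $\iota_r^!\CC_X$ has no cohomology in degrees below $2b^2-D(r)$. By Lemma \ref{lem:slice}, its stalks are the cohomology groups of $Y=\Com(h(r))$ with support at the origin. As $Y$ is a cone, these are the groups $H^*_c(Y,\CC)$. So it suffices to prove that
\begin{equation}\label{eq:Hc}
H^q_c(Y,\CC)=0\quad\text{for }q<2b^2-D(r).
\end{equation}

\emph{Stratifying $Y$.} Let $Y_{\rho,\tau}\subset Y$ be the locus on which $A_2$ has rank $\rho$ and $A_3$ has rank $\tau$. If it is non-empty, then $\rho\le\min(h_1,h_2)$ and $\tau\le h_3$.

Forgetting $A_1$ and $A_4$ makes $Y_{\rho,\tau}$ a vector bundle of rank
\[
h_0(h_1-\rho)+h_4(h_3-\tau)
\]
over the variety of pairs $(A_2,A_3)$ with these ranks and with $A_3A_2=0$. Taking kernels and images makes the latter a fiber bundle over a product of flag varieties, with fiber $\GL_\rho\times\GL_\tau$.

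This fiber is smooth and affine, so it has no compactly supported cohomology in degrees below its dimension $\rho^2+\tau^2$. By the Leray spectral sequence, $H^q_c(Y_{\rho,\tau},\CC)=0$ for $q<u+w$, where
\[
u=\rho^2+2h_0(h_1-\rho),\qquad w=\tau^2+2h_4(h_3-\tau).
\]
By the long exact sequences of the stratification, \eqref{eq:Hc} follows once we know that $D(r)+u+w\ge2b^2$.

\emph{The inequality.} We have $h_0=h_1+r_2$ and $r_1+r_2=b-h_1$. Hence
\begin{align*}
u&=h_1^2+(h_1-\rho)^2+2r_2(h_1-\rho),\\
t_1+t_2&=b^2-h_1^2+r_2(h_2-h_1)\ \ge\ b^2-h_1^2-r_2(h_1-\rho).
\end{align*}
Adding gives $t_1+t_2+u\ge b^2$.

We also have $h_4=h_3+r_3\ge h_3$ and $r_3+r_4=b-h_3$. Hence
\[
w\ge h_3^2+(h_3-\tau)^2,\qquad t_3+t_4\ge b^2-h_3^2,
\]
and so $t_3+t_4+w\ge b^2$. The two bounds together give $D(r)+u+w\ge2b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
The value of the depth follows from Theorem \ref{thm:main}(a) and Proposition \ref{prop:depthsquare}. Since $n-\lceil n/3\rceil=\lfloor2n/3\rfloor$, Theorem \ref{thm:main}(b) gives the cohomological dimension in positive characteristic.

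Suppose that the characteristic is zero. By Proposition \ref{prop:depthsquare}, the ideal $I$ has a minimal prime of height $\lfloor2n/3\rfloor b^2$. This gives the lower bound.

For the upper bound, write $n-1=3q+s$ with $0\le s\le2$. Divide the $n-1$ products $A_{i+1}A_i$ into $q$ groups of three consecutive products, with $s$ products left over. The entries of each group generate the ideal of complexes on four consecutive matrices, extended to $S$. By Proposition \ref{prop:four}, this ideal has cohomological dimension at most $2b^2$. Each remaining product contributes $b^2$ generators. By subadditivity,
\[
\cd(I)\le(2q+s)\,b^2=\lfloor2n/3\rfloor b^2 .\qedhere
\]
\end{proof}

\end{document}
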